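\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\DCP}{\mathcal{DCP}}

\begin{document}

\title{Stable paths and the double commutant property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuum $K$ has the double commutant property if the double commutant of
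each multiplication operator on $C(K)$ is the closed unital algebra that the
operator generates. Kitover recently gave sufficient conditions for this
property. We replace them by a necessary and sufficient condition, valid on a
much larger class: a stably connected continuum has the property if and only if
it has no double gate, a configuration modelled on the $\sin(1/x)$ continuum.
It follows that all arc Kelley continua have the property, among them the
solenoids, the buckethandle continuum and the dendroids with the property of
Kelley. For smooth fans we prove that stable connectedness is also necessary,
which determines exactly the smooth fans with the property. They form a
non-analytic set, and the Lelek fan is not among them.
\end{abstract}

\maketitle

\section{Introduction}

By von Neumann's theorem~\cite{N}, the double commutant of a self-adjoint
multiplication operator on $L^2$ is the strongly closed unital algebra generated
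by that operator. De Pagter and Ricker~\cite{PaR} found that this persists on
$L^p[0,1]$ for $1\le p<\infty$ and fails on $L^\infty[0,1]$. On the space $C(K)$
of real continuous functions the answer depends on the topology of $K$. One
writes $K\in\DCP$, and says that $K$ has the \emph{double commutant property},
if the double commutant of every multiplication operator on $C(K)$ is the closed
unital algebra generated by the operator.

This class was studied by Kitover in~\cite{Ki10,Ki13,Ki26}. Let $K$ be a
continuum, and let $L(K)$ be the union of its locally connected open subsets.
The following results are our starting point.
\begin{itemize}
\item Locally connected continua are in $\DCP$, and the $\sin(1/x)$ continuum
is not~\cite{Ki10}.
\item If $L(K)$ is dense and
\begin{equation}\label{e:arc}
\text{every arc component $P$ of $K$ is dense or lies in $\cl\Int P$,}
\end{equation}
then $K\in\DCP$~\cite[Theorem~4.7]{Ki26}.
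\item The main theorem of~\cite{Ki26}, Theorem~2 there, keeps~\eqref{e:arc} and
allows open families of parallel arcs (teeth) outside $\cl L(K)$. They must be
suitably rooted and obey a further local condition. This covers the Cantor comb
and all cones.
\item The Cantor grid is in $\DCP$, by a separate
argument~\cite[Theorem~3]{Ki26}.
\end{itemize}
These results leave open the case of solenoids, of the buckethandle continuum
and of general smooth fans. They also do not decide which continua with $L(K)$
dense are in $\DCP$. We settle all of these cases.

\subsection*{Stable paths and double gates}
A \emph{path} is a continuous map $\gamma:[0,1]\to K$. Sets of paths carry the
uniform metric, and $e_\tau(\gamma)=\gamma(\tau)$.

\begin{definition}\label{d:stable}
A set $\Gamma$ of paths is \emph{stable} if $e_\tau:\Gamma\to K$ is an open map
for every $\tau\in[0,1]$. It is \emph{thick} if every $e_\tau$ sends nonempty
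open subsets of $\Gamma$ to somewhere dense subsets of $K$. A path is stable
(thick) if it belongs to a stable (thick) set.
\end{definition}

Stable paths are thick. The paths of a stable set may meet and branch freely, so
no product structure is involved.

\begin{definition}\label{d:sc}
Two points lie in the same \emph{thick component} of $K$ if every continuous
function that is constant on each thick path takes the same value at both. The
union of the interiors of the thick components is denoted by $L^*(K)$. We call
$K$ \emph{stably connected} if every continuous function that is constant on
$L^*(K)$ and on each stable path is constant.
\end{definition}

We shall see that $L(K)\subseteq L^*(K)$. For a solenoid, $L(K)=\emptyset$ and
$L^*(K)=K$.

\begin{definition}\label{d:gate}
A \emph{double gate} in $K$ consists of an open set $U$ with
$\emptyset\ne U\ne K$ and two disjoint compact sets
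$G_0,G_1\subseteq(\Int\cl U)\setminus U$, such that every subcontinuum meeting
both $U$ and $K\setminus U$ meets both $G_0$ and $G_1$.
\end{definition}

In the $\sin(1/x)$ continuum, take for $U$ the curve and for $G_0,G_1$ two
points of the limit segment.

\subsection*{Main results}

\begin{introthm}\label{ti:main}
No continuum with a double gate is in $\DCP$. A stably connected continuum is in
$\DCP$ if and only if it has no double gate.
\end{introthm}

Theorem~\ref{ti:main} compares with~\cite{Ki26} as follows.
\begin{itemize}
\item Of the four hypotheses of~\cite[Theorem~2]{Ki26}, (2) and~(4) imply stable
connectedness. The local hypothesis~(3) can be omitted. Hypothesis~(1), which is
our~\eqref{e:arc}, is replaced by an exact condition (Corollary~\ref{c:teeth}).
\item The Cantor grid becomes a special case (Example~\ref{e:grid}).
\item A continuum with $L(K)$ dense is in $\DCP$ if and only if it has no double
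gate. Condition~\eqref{e:arc}, proposed for this role
in~\cite[Problem~6.5]{Ki26}, is not necessary (Example~\ref{e:converse}).
\end{itemize}
It also reaches new classes of continua.

\begin{introthm}\label{ti:kelley}
Every arc Kelley continuum is in $\DCP$, and so is every homogeneous continuum
with a dense arc component. In particular, $\DCP$ contains all dendroids with
the property of Kelley and all inverse limits of locally connected continua with
confluent surjective bonding maps, such as the solenoids and the buckethandle
continuum.
\end{introthm}

\subsection*{Smooth fans}
For smooth fans we obtain a classification with no additional hypothesis. A
\emph{box} in $K$ is an open set together with a homeomorphism onto a product
$Y\times(0,1)$. Its \emph{segments} are the sets corresponding to
$\{y\}\times(0,1)$.

\begin{introthm}\label{ti:fans}
For a smooth fan $X$ the following are equivalent:
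\begin{enumerate}[(i)]
\item $X\in\DCP$;
\item $X$ is stably connected;
\item every continuous function that is constant on $L(X)$ and on each segment
of each box is constant.
\end{enumerate}
\end{introthm}

The Lelek fan fails these conditions (Corollary~\ref{c:lelek}), so arc
connectedness cannot take the place of stable connectedness in
Theorem~\ref{ti:main}. Our last result shows that no Borel condition can take
the place of~(iii).

\begin{introthm}\label{ti:borel}
In the hyperspace of subcontinua of the Cantor fan, neither the members of
$\DCP$ nor the fans among them form an analytic set.
\end{introthm}

\subsection*{Open problems and organization}
We do not obtain a description of $\DCP$ among \emph{all} continua, which was
asked for in~\cite[Problem~10]{Ki13}. Outside the class of smooth fans, stable
connectedness is not always necessary (Example~\ref{e:notnec}).
Section~\ref{s:lsc} recalls the topological form of the problem, and
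Section~\ref{s:paths} studies admissible functions along paths.
Section~\ref{s:main} proves Theorems~\ref{ti:main} and~\ref{ti:kelley}, and
Section~\ref{s:fans} proves Theorems~\ref{ti:fans} and~\ref{ti:borel}.
Section~\ref{s:problems} discusses what remains.

\subsection*{Notation and terminology}

\emph{Spaces and functions.} A \emph{continuum} is a compact connected
metrizable space, and $K$ is always a continuum with more than one point.
Closure, interior and boundary are written $\cl$, $\Int$ and $\partial$. The
ternary Cantor set is $C$. For $f\in C(K)$ we put $Z_t=f^{-1}(t)$.

\emph{Continua.} We say that $K$ has the \emph{property of Kelley} if, whenever
$A$ is a subcontinuum and $a_n\to a\in A$, there are subcontinua $A_n\ni a_n$
converging to $A$ in the Hausdorff metric. It is \emph{arc Kelley} if the $A_n$
can always be chosen arc connected. We use the \emph{cut wire
theorem}~\cite[Theorem~5.2]{Na92}: if no subcontinuum of a compact metrizable
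space meets both of the closed sets $A$ and $B$, then the space is the union of
two disjoint compact sets, one containing $A$ and the other $B$.

\emph{Dendroids and fans.} A \emph{dendroid} is a continuum that is arc
connected and hereditarily unicoherent; all its subcontinua are arc connected. A
\emph{fan} is a dendroid with a single ramification point. The \emph{smooth}
fans are precisely the fans that embed in the Cantor fan
$\Cone(C)$~\cite{Ch67,Eb69}, and we use only this description of them.

\section{Lower semicontinuous maps and admissible functions}\label{s:lsc}

A map $\Psi$ from $K$ to the subsets of $K$ is \emph{lower semicontinuous} (lsc)
if $\{k:\Psi(k)\cap V\ne\emptyset\}$ is open whenever $V$ is open. We allow empty
values. Given $f\in C(K)$, there is a largest lsc map $M_f$ with
$k\in M_f(k)\subseteq Z_{f(k)}$ for all $k$, namely the union of all such maps.
Call $g\in C(K)$ \emph{$f$-admissible} if it is constant on each $M_f(k)$. All
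the operator theory we need is in the next theorem, which goes back
to~\cite{Ki10} and is related to the work of Ditor~\cite{Di73}.

\begin{theorem}[{\cite[Theorem~1]{Ki26}}]\label{t:char}
$K\in\DCP$ if and only if, for every $f\in C(K)$, every $f$-admissible function
is constant on each fibre of $f$.
\end{theorem}

\begin{lemma}\label{l:lsc}
Let $f,g\in C(K)$.
\begin{enumerate}[(i)]
\item If $g$ is $f$-admissible and $\Psi$ is lsc with $\Psi(k)\subseteq Z_{f(k)}$
for all $k$, then $g(s)=g(k)$ whenever $s\in\Psi(k)$. In particular, $g$ is
constant on every fibre of $f$ with nonempty interior.
\item If $g$ is constant on $M_f(k)$ for all $k$ in a dense set, then $g$ is
$f$-admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $k\mapsto\{k\}\cup\Psi(k)$ is lsc, so it is contained in $M_f$. For
the last assertion let $\Psi=Z_t$ on $\Int Z_t$ and $\Psi=\emptyset$ elsewhere.

(ii) Let $s\in M_f(k)$, and let $k_n\to k$ with $k_n$ in the dense set. There
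are $s_n\in M_f(k_n)$ with $s_n\to s$. Since $g(s_n)=g(k_n)$, we get $g(s)=g(k)$.
\end{proof}

\subsection*{Standing conventions}
Let $f$ and an $f$-admissible $g$ be given. As in~\cite{Ki26}, a level $t$ is
\emph{collapsed} if $g$ is constant on $Z_t$, and $\Sigma$ is the union of the
fibres over the collapsed levels. We put
\[
F=(f,g):K\to\R^2,\qquad \Omega=\{k\in K:F(k)\notin F(\cl\Sigma)\}.
\]
The set $\Omega$ is open and disjoint from $\Sigma$. By Lemma~\ref{l:lsc}(i),
\begin{equation}\label{e:nd}
Z_t\text{ is nowhere dense for every }t\in f(\Omega).
\end{equation}

\section{Collapsed levels from families of paths}\label{s:paths}

In this section $f$ and an $f$-admissible $g$ are fixed. Our aim is to show that
$\Omega$ is empty when $K$ is stably connected.

\subsection*{Crossing points}
A \emph{piece} is a set $\gamma([a,b])$ with $\gamma$ a thick path. Let $R$ be
the set of points $s$ such that every neighbourhood of $s$ contains a piece $A$
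with $f(s)\in\Int f(A)$. These points play the part of the crossing points
of~\cite[Section~3]{Ki26}; for locally connected spaces see also
Ricceri~\cite{Ri84}. Thick sets of paths may be seen as a Baire category
analogue of the test plans of metric measure theory~\cite{ADS15}. Thickness
allows us to find crossing points by bisection.

\begin{lemma}\label{l:bisect}
Let $A$ be a piece contained in an open set $V$. If $t\in\Int f(A)$ and $Z_t$ is
nowhere dense, then $R\cap V\cap Z_t\ne\emptyset$.
\end{lemma}

\begin{proof}
Choose an open $V'$ with $A\subseteq V'\subseteq\cl V'\subseteq V$, and a thick
set $\Gamma$ containing the path that defines $A$. Call a pair
$(\gamma,[a,b])$ with $\gamma\in\Gamma$ \emph{good} if
$\gamma([a,b])\subseteq V'$ and
\[
\bigl(f(\gamma(a))-t\bigr)\bigl(f(\gamma(b))-t\bigr)<0.
\]
By hypothesis there is a good pair $(\gamma_0,I_0)$.

Suppose that $(\gamma_n,I_n)$ is good, and let $m$ be the midpoint of $I_n$. The
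paths $\gamma\in\Gamma$ at distance less than $2^{-n}$ from $\gamma_n$ for which
$(\gamma,I_n)$ is good form a nonempty open subset of $\Gamma$. Its image under
$e_m$ is not contained in $Z_t$, so it contains a path $\gamma_{n+1}$ with
$f(\gamma_{n+1}(m))\ne t$. Then $(\gamma_{n+1},I_{n+1})$ is good for one of the
two halves $I_{n+1}$ of $I_n$.

The paths $\gamma_n$ converge uniformly and the intervals $I_n$ shrink to a
point. Hence the pieces $\gamma_n(I_n)$ converge to a single point $s\in\cl V'$.
As $t\in\Int f(\gamma_n(I_n))$ for all $n$, we have $f(s)=t$ and $s\in R$.
\end{proof}

\begin{lemma}\label{l:cross}
For every piece $A$, the sets $f(\Omega)$ and $\Int f(A)$ are disjoint.
\end{lemma}

\begin{proof}
\emph{Step 1: if $U$ is open and $Z_t$ is nowhere dense for all $t\in f(U)$,
then $g(s)=g(k)$ for $k\in U$ and $s\in R\cap Z_{f(k)}$.}
Put $\Psi(k)=R\cap Z_{f(k)}$ on $U$ and $\Psi=\emptyset$ elsewhere. Let $V$ be
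open and $\Psi(k)\cap V\ne\emptyset$. Then $V$ contains a piece $A'$ with
$f(k)\in\Int f(A')$. By Lemma~\ref{l:bisect}, $\Psi(k')$ meets $V$ for every
$k'$ in the neighbourhood $U\cap f^{-1}(\Int f(A'))$ of $k$. So $\Psi$ is lsc,
and Lemma~\ref{l:lsc}(i) applies.

\emph{Step 2: $R\subseteq\cl\Sigma$.}
It suffices to show that a piece $A'$ with $J=\Int f(A')\ne\emptyset$ meets
$\Sigma$. If some $Z_t$, $t\in J$, has interior points, then $t$ is collapsed.
Otherwise $R$ meets each $Z_t$, $t\in J$, by Lemma~\ref{l:bisect}. Step~1 with
$U=f^{-1}(J)$ then shows that every $t\in J$ is collapsed.

\emph{Step 3.} Suppose that $k\in\Omega$ and $f(k)\in\Int f(A)$.
By~\eqref{e:nd} and Lemma~\ref{l:bisect} there is $s\in R\cap Z_{f(k)}$. Step~1
with $U=\Omega$ and Step~2 give $F(k)=F(s)\in F(\cl\Sigma)$, a contradiction.
\end{proof}

\subsection*{Thick components and stable paths}

\begin{lemma}\label{l:Lstar}
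$\Omega\cap L^*(K)=\emptyset$.
\end{lemma}

\begin{proof}
Assume $\Omega\ne\emptyset$. By~\eqref{e:nd} the compact set $P=\cl f(\Omega)$
has no isolated points, so it is the support of a nonatomic probability measure
$\mu$. The function $\varphi(t)=\mu((-\infty,t])$ is continuous and takes each
value at most twice on $P$. If $A$ is a piece, then $\Int f(A)$ misses $P$ by
Lemma~\ref{l:cross}, so $\varphi$ is constant on the interval $f(A)$. Thus
$\varphi\circ f$ is constant on each thick path, hence on each thick component.
Consequently $f$ takes at most two values on the intersection of $\Omega$ with a
thick component. By~\eqref{e:nd} this intersection is nowhere dense.
\end{proof}

The next lemma extends the use of local retractions
in~\cite[Lemma~3.11]{Ki26}.

\begin{lemma}\label{l:along}
$F$ is constant on every stable path that meets $\Omega$.
\end{lemma}

\begin{proof}
Let $\gamma$ belong to a stable set $\Gamma$, and suppose that
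$\gamma([a,b])\subseteq\Omega$. The set
$\mathcal O=\{\eta\in\Gamma:\eta([a,b])\subseteq\Omega\}$ is open in $\Gamma$.
By Lemma~\ref{l:cross}, $f$ is constant on $\eta([a,b])$ for each
$\eta\in\mathcal O$. Hence
\[
\Psi(k)=\{\eta(b):\eta\in\mathcal O,\ \eta(a)=k\}\subseteq Z_{f(k)}.
\]
For open $V$, the set
$\{k:\Psi(k)\cap V\ne\emptyset\}=e_a(\mathcal O\cap e_b^{-1}(V))$ is open. By
Lemma~\ref{l:lsc}(i), $F(\gamma(a))=F(\gamma(b))$.

So $F\circ\gamma$ is locally constant on the open set $\gamma^{-1}(\Omega)$. If
$\gamma(\tau)\in\Omega$, the closed set
$\{\sigma:F(\gamma(\sigma))=F(\gamma(\tau))\}$ lies in $\gamma^{-1}(\Omega)$ by
the definition of $\Omega$. It is therefore also open, and equals $[0,1]$.
\end{proof}

\begin{proposition}\label{p:omega}
If $K$ is stably connected, then $\Omega=\emptyset$.
\end{proposition}

\begin{proof}
Otherwise, by~\eqref{e:nd}, there are $k_0,k_1\in\Omega$ with
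$f(k_0)\ne f(k_1)$. Put
\[
u(k)=\dist\bigl(F(k),\,F(\cl\Sigma)\cup\{F(k_1)\}\bigr).
\]
This function vanishes off $\Omega$. By Lemmas~\ref{l:Lstar} and~\ref{l:along}
it is constant on $L^*(K)$ and on each stable path. But $u(k_1)=0<u(k_0)$.
\end{proof}

\section{Continua in $\DCP$: the criterion and examples}\label{s:main}

We first show that double gates are the only obstruction left once $\Omega$ is
empty. We then explain how to verify the hypotheses of Theorem~\ref{ti:main}.

\subsection*{Double gates}

\begin{proposition}\label{p:gate}
If $K$ has a double gate $(U,G_0,G_1)$, then $K\notin\DCP$.
\end{proposition}

\begin{proof}
Choose a continuous $g_0:K\to[0,1]$ that vanishes off $\Int\cl U$ and equals $i$
on an open neighbourhood $O_i$ of $G_i$, for $i=0,1$.

Let $B\subseteq U$ be compact and $i\in\{0,1\}$. No subcontinuum of
$K\setminus O_i$ meets both $B$ and $K\setminus U$. By the cut wire theorem,
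$K\setminus O_i$ is the union of disjoint compact sets $H,H'$ with
$H\subseteq U$ and $H'\cap B=\emptyset$. Take an open $N\supseteq B\cup H$ with
$\cl N\subseteq U\setminus H'$. Then $\partial N\subseteq O_i$.

Repeating this construction, we obtain open sets $N_0,N_1,\dots$ with union $U$
such that $\cl N_n\subseteq N_{n+1}$, and such that on $\partial N_n$ the
function $g_0$ equals $0$ for even $n$ and $1$ for odd $n$. Define $\theta=0$ on
$\cl N_0$, and on $\cl N_{n+1}\setminus N_n$ put
\[
\theta=n+g_0\quad(n\text{ even}),\qquad \theta=n+1-g_0\quad(n\text{ odd}).
\]
The formulas agree on the sets $\partial N_n$. So $\theta$ is continuous on $U$,
and $\theta\ge n$ on $U\setminus N_n$. It follows that the function $f$ equal to
$1/(1+\theta)$ on $U$ and to $-\dist(\cdot,\cl U)$ off $U$ is continuous, with
$Z_0=\partial U$.

Let $g=0$ on $N_0$ and $g=g_0$ elsewhere. Then $g$ is continuous, it vanishes off
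$\cl U$, and $g=\dist(\theta,2\mathbb Z)$ on $U$. Thus $g$ is constant on $Z_t$
for every $t\ne0$. Since $\partial U$ is nowhere dense, $g$ is $f$-admissible by
Lemma~\ref{l:lsc}(ii). Both $G_0$ and $G_1$ lie in $Z_0$, and they are nonempty
because the continuum $K$ meets them. Hence $g$ is not constant on $Z_0$.
\end{proof}

\begin{proposition}\label{p:converse}
Let $g$ be $f$-admissible and $\Omega=\emptyset$. If some level $c$ is not
collapsed, then $K$ has a double gate.
\end{proposition}

\begin{proof}
The fibre $Z_c$ is nowhere dense, so $K$ is the union of $K^+=\cl\{f>c\}$ and
$K^-=\cl\{f<c\}$. Let $J^\pm$ be the convex hull of $g(Z_c\cap K^\pm)$. If each
of $J^+,J^-$ had at most one point, they would be distinct singletons. Then
$K^+$ and $K^-$ would be nonempty and disjoint, which is impossible. Passing to
$-f$ if necessary, we may assume that $J^+$ is a nondegenerate interval. Choose
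$a<b$ in $\Int J^+$ so that either $a,b\notin J^-$ or $a,b\in\Int J^-$. Put
\[
G_0=Z_c\cap\{g=a\},\qquad G_1=Z_c\cap\{g=b\}.
\]

We claim that a continuum $A$ meeting both $Z_c$ and $\{f>c\}$ meets $G_0$ and
$G_1$. Since $F(\Sigma)$ is dense in $F(K)$, each point of $F(Z_c\cap K^+)$ is a
limit of points of $F(\Sigma\cap\{f>c\})$. So for every $\varepsilon>0$ there are
collapsed levels $t,t'\in(c,c+\varepsilon)\cap f(K)$ with $g<a$ on $Z_t$ and
$g>b$ on $Z_{t'}$. For small $\varepsilon$ the continuum $A$ meets both fibres.
The part of $A$ on which $f$ lies between $t$ and $t'$ contains a continuum
meeting both, since otherwise the cut wire theorem would disconnect $A$. On this
continuum $g$ takes the values $a$ and $b$. Letting $\varepsilon\to0$ and using
the compactness of $A$ proves the claim.

If $a,b\notin J^-$, put $U=\{f>c\}$. Then
$G_0\cup G_1\subseteq K\setminus K^-\subseteq\Int\cl U$, so $(U,G_0,G_1)$ is a
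double gate. If $a,b\in\Int J^-$, the claim holds also with $\{f<c\}$ in place
of $\{f>c\}$, and we take the dense set $U=K\setminus Z_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ti:main}]
The first assertion is Proposition~\ref{p:gate}. Let $K$ be stably connected
with no double gate. By Propositions~\ref{p:omega} and~\ref{p:converse}, every
level is collapsed for every $f$ and every $f$-admissible $g$. Now apply
Theorem~\ref{t:char}.
\end{proof}

\subsection*{Verifying the hypotheses}

\begin{lemma}\label{l:arccomp}
If $K$ has a double gate, then there are at least two points $z$ whose arc
component $P_z$ is not dense and satisfies $z\notin\cl\Int P_z$. In particular,
\eqref{e:arc} excludes double gates.
\end{lemma}

\begin{proof}
Let $(U,G_0,G_1)$ be a double gate. An arc from $U$ to $K\setminus U$, stopped
when it first leaves $U$, would have only one point outside $U$ and could not
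meet both $G_0$ and $G_1$. So there is no such arc. For $z\in G_0\cup G_1$ it
follows that $P_z\cap U=\emptyset$. Then $P_z$ is not dense, and $\Int P_z$
misses the neighbourhood $\cl U$ of $z$.
\end{proof}

\begin{lemma}\label{l:supply}
\begin{enumerate}[(i)]
\item Any two points of a segment of a box are joined by a stable path.
\item All paths in an open set $W$ are stable, provided that the following
holds.

$(\ast)$ If $\gamma$ is a path in $W$, and $N\supseteq\gamma([0,1])$ and
$V\ni\gamma(1)$ are open, then every point close enough to $\gamma(0)$ is joined
to a point of $V$ by a path in $N$.
\item $L(K)\subseteq L^*(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In the box $Y\times(0,1)$ consider the paths
$\gamma_{y,a,b}(\tau)=(y,(1-\tau)a+\tau b)$, where $y\in Y$ and $a,b\in(0,1)$.
The map $(y,a,b)\mapsto\gamma_{y,a,b}$ is continuous, and its composition with
each $e_\tau$ is open. So these paths form a stable set.

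(ii) Let $\gamma$ be a path in $W$, $\tau\in[0,1]$ and $\varepsilon>0$. For each
$k$ near $\gamma(\tau)$ we need a path $\eta$ in $W$, within $\varepsilon$ of
$\gamma$, with $\eta(\tau)=k$. We construct $\eta$ on $[\tau,1]$, assuming
$\tau<1$; the interval $[0,\tau]$ is handled by reversing $\gamma$. Choose
$\tau=\tau_0<\dots<\tau_m=1$ and open sets $N_i\subseteq W$ of diameter less than
$\varepsilon$ with $\gamma([\tau_{i-1},\tau_i])\subseteq N_i$. Put $V_m=N_m$.
Working downwards, use $(\ast)$ to find an open $V_{i-1}\ni\gamma(\tau_{i-1})$
each of whose points is joined to $V_i$ by a path in $N_i$. For $k\in V_0$,
concatenate $m$ such paths, running the $i$th during $[\tau_{i-1},\tau_i]$.

(iii) The space $L(K)$ is locally compact, locally connected and metrizable, so
it is locally path connected and satisfies $(\ast)$. Each of its path components
is thus an open subset of a thick component.
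\end{proof}

\subsection*{Arc Kelley and homogeneous continua}

\begin{proof}[Proof of Theorem~\ref{ti:kelley}]
Suppose that $W=K$ satisfies $(\ast)$ and that all arc components of $K$ are
dense. By Lemma~\ref{l:supply}(ii), $K$ is a single thick component, so it is
stably connected. By Lemma~\ref{l:arccomp} it has no double gate. Hence
$K\in\DCP$.

Let $K$ be arc Kelley. The definition applied to $A=\gamma([0,1])$ gives
$(\ast)$. Applied to $A=K$ and a constant sequence, it shows that every arc
component is dense.

Let $K$ be homogeneous with one, hence every, arc component dense. By the
theorem of Effros~\cite{Ef65}, for each $\varepsilon>0$ every point close enough
to $\gamma(0)$ is the image of $\gamma(0)$ under a homeomorphism $h$ of $K$
within $\varepsilon$ of the identity. The paths $h\circ\gamma$ verify $(\ast)$.

A dendroid with the property of Kelley is arc Kelley because its subcontinua are
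arc connected. Inverse limits of locally connected continua with confluent, for
instance open, surjective bonding maps are arc Kelley
by~\cite[Corollary~2.26]{CCP08}.
\end{proof}

\subsection*{Teeth and the Cantor grid}
In~\cite{Ki26} a \emph{tooth chart} is a continuous map $h:Y\times[0,1]\to K$,
with $Y$ open in a compact metrizable space, that embeds $Y\times J$ as an open
set; here $J$ is $(0,1)$ or $(0,1]$. The \emph{tooth} $h(\{y\}\times J)$ has
\emph{root} $h(y,0)$. Given a family of charts, a \emph{star point} is a point
$z$ with arbitrarily small neighbourhoods in which every other point is joined
to $z$ by an arc lying, apart from $z$, in one tooth.

\begin{corollary}\label{c:teeth}
Let $E$ be the union of $\cl L(K)$ and the set of star points. Suppose that $E$,
together with the teeth rooted in $E$, is dense in $K$. Then $K\in\DCP$ if and
only if $K$ has no double gate.
\end{corollary}

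\begin{proof}
By Lemma~\ref{l:supply}(i), a continuous function that is constant on each
stable path is constant on the closure of each tooth, root included. In
particular, a star point is interior to its thick component. So
$E\subseteq\cl L^*(K)$, and a function as in Definition~\ref{d:sc} is constant on
a dense set. Thus $K$ is stably connected.
\end{proof}

Under hypotheses (2) and~(4) of~\cite[Theorem~2]{Ki26}, the dense set in the
corollary is all of $K$. Hypothesis~(1) excludes double gates by
Lemma~\ref{l:arccomp}. So that theorem holds without its hypothesis~(3). Its
clause on open images is the general fact~\cite[Theorem~4.15]{Ki26} that $\DCP$
passes to them.

\begin{example}\label{e:grid}
The Cantor grid $(C\times[0,1])\cup([0,1]\times C)$ is arc connected, and we check
that it satisfies $(\ast)$. A path $\gamma$ that avoids $C\times C$ stays in one
segment of a box $C\times J$ or $J\times C$, where $J$ is a gap of $C$. Points
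near $\gamma(0)$ can follow it along parallel segments. Otherwise let $z$ be the
first point of $\gamma$ in $C\times C$. The trace of the grid on a small open
square centred at $z$ is a path connected open subset of $N$. By the first case,
points near $\gamma(0)$ can reach it within $N$. They can then go to $z$ and
continue along $\gamma$. This recovers~\cite[Theorem~3]{Ki26}.
\end{example}

\subsection*{Further examples and counterexamples}
A continuous map is \emph{semi-open} if the image of each nonempty open set has
nonempty interior.

\begin{corollary}
Suppose that $L^*(K)$ and all arc components of $K$ are dense, as is the case for
cones and for the continua of Theorem~\ref{ti:kelley}. Then every semi-open image
of $K$ is in $\DCP$.
\end{corollary}

\begin{proof}
A semi-open surjection $p:K\to K'$ sends somewhere dense sets to somewhere dense
sets. So it sends thick paths to thick paths, and thick components into thick
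components. Hence $L^*(K')$ is dense. The arc components of $K'$ are dense too.
Apply Lemma~\ref{l:arccomp} and Theorem~\ref{ti:main}.
\end{proof}

\begin{example}\label{e:converse}
Let $K_1,K_2,\dots$ be copies of
$([-1,0]\times[-1,1])\cup\{(x,\sin(1/x)):0<x\le1\}$. Glue the end point of the
curve of $K_n$ to the point $(-1,0)$ of $K_{n+1}$, and let $K$ be the
compactification of the union by one point $z$. Then $L(K)$ is dense. Every point
other than $z$ lies in the closure of the interior of its arc component. By
Lemma~\ref{l:arccomp} there is no double gate, so $K\in\DCP$. An arc ending at
$z$ would have to join the two gluing points of some $K_n$ inside $K_n$, which is
impossible. Thus $\{z\}$ is an arc component, and~\eqref{e:arc} fails.
\end{example}

A subcontinuum $A$ is \emph{terminal} if every subcontinuum that meets $A$
contains $A$ or is contained in $A$.

\begin{corollary}
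A continuum with a proper nondegenerate terminal subcontinuum is not in $\DCP$.
In particular, no nondegenerate hereditarily indecomposable continuum is in
$\DCP$.
\end{corollary}

\begin{proof}
Let $A$ be such a subcontinuum and $U=K\setminus A$. The component in $\cl U$ of a
point of $U$ meets $A$, since otherwise the cut wire theorem would disconnect
$K$. So it contains $A$, and $\cl U=K$. Then $U$ and any two points of $A$ form a
double gate. In a hereditarily indecomposable continuum all subcontinua are
terminal.
\end{proof}

\section{Smooth fans}\label{s:fans}

Fans have no double gates, so we need a second obstruction. We state it for all
continua.

\subsection*{Dense sets of peaks}
Let $W\subseteq K$ be nonempty and open, and let $\xi:W\to C$ be continuous. A
point $k\in W$ is a \emph{peak} of a function $v$ if $v(k')\le v(k)$ for all
$k'\in W$ with $\xi(k')=\xi(k)$.

\begin{theorem}\label{t:peaks}
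Let $w\in C(K)$ be nonnegative with $W=\{w>0\}\ne\emptyset$, and let
$\xi:W\to C$ be continuous with nowhere dense fibres. If the peaks of $w$ are
dense in $W$, then $K\notin\DCP$.
\end{theorem}

Since the fibres of $\xi$ are nowhere dense, we can choose inductively a
countable set $Q$ of peaks of $w$, dense in $W$, on which $\xi$ is injective. Let
$\mathcal F$ be the set of nonnegative $v\in C(K)$ such that $\{v>0\}=W$ and every
point of $Q$ is a peak of $v$. We shall obtain $f$ from $w$ by a sequence of
perturbations within $\mathcal F$. Each of them confines one set $M_f(k)$ to a
fibre of $\xi$.

\begin{lemma}\label{l:step}
Let $v\in\mathcal F$, $k\in Q$, $t=v(k)$ and $0<\varepsilon<t$. There are
$v'\in\mathcal F$ and points $k_n\to k$ such that, with $t_n=v'(k_n)$:
\begin{enumerate}[(i)]
\item $v'(k)=t$, $\|v'-v\|\le2\varepsilon$, and $v'=v$ outside
$B=\{|v-t|<\varepsilon\}$;
\item the fibres of $v'$ over $t,t_1,t_2,\dots$ are nowhere dense;
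\item $k\in\cl\{v'>t\}$, and
$\cl\{v'>t\}\cap\cl\bigcup_n\{v'=t_n\}\subseteq\xi^{-1}(\xi(k))$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: two auxiliary functions.}
Choose distinct $q_n\in Q\setminus\{k\}$, $n\ge1$, with $q_n\to k$ and
$r_n=|v(q_n)-t|\le\varepsilon/16$. The points $x_n=\xi(q_n)$ are distinct, differ
from $x_0=\xi(k)$, and converge to $x_0$. By Tietze's theorem there is a
continuous $\rho:C\to[0,\varepsilon/4]$ that vanishes only at $x_0$ and satisfies
$\rho(x_n)>2r_n$. There is also a continuous $\sigma:C\to\R$ with
$|\sigma|\le3\rho$ and $\sigma(x_n)=3(-1)^n\rho(x_n)$. Let
$\beta(s)=\max\{0,1-|s-t|/\varepsilon\}$. For continuous $\lambda:C\to[-1,1]$ put
\[
v_\lambda=v+(\beta\circ v)\cdot\bigl((\sigma+\lambda\rho)\circ\xi\bigr)
\ \text{ on }W,\qquad v_\lambda=0\ \text{ off }W.
\]
This function is continuous, because it equals $v$ off $B$ and
$\cl B\subseteq W$.

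We have $|\sigma+\lambda\rho|\le\varepsilon$, and for $|\alpha|\le\varepsilon$ the
map $s\mapsto s+\alpha\beta(s)$ is nondecreasing and fixes $t\pm\varepsilon$. So
on each fibre of $\xi$ the function $v_\lambda$ is a nondecreasing function of
$v$, and $|v_\lambda-t|\le\varepsilon$ on $B$. In particular
$v_\lambda\in\mathcal F$. Moreover $v_\lambda(k)=t$, and since
$\beta(v(q_n))\ge1/2$,
\begin{equation}\label{e:sign}
(-1)^n\bigl(v_\lambda(q_n)-t\bigr)\ge\rho(x_n)-r_n>0.
\end{equation}

Let $q,q'\in Q\cap B$ be distinct, say with $q\ne k$. Then $v_\lambda(q)$ is a
nonconstant affine function of $\lambda(\xi(q))$, whereas $v_\lambda(q')$ depends
only on the value of $\lambda$ at the different point $\xi(q')$. So
$v_\lambda(q)\ne v_\lambda(q')$ for a set of $\lambda$ that is open and dense in
the uniform metric. By Baire's theorem there are $\lambda^-<0<\lambda^+$ such
that both functions $v^\pm=v_{\lambda^\pm}$ are injective on $Q\cap B$. Note that
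\begin{equation}\label{e:pinch}
v^-\le v^+,\quad\text{and }v^-<v^+\text{ on }B\setminus\xi^{-1}(x_0).
\end{equation}

\emph{Step 2: the function $v'$.}
Put $k_n=q_{2n+1}$ and $t_n=v^+(k_n)$. By~\eqref{e:sign}, $t_n<t$. Discarding
finitely many terms, we may assume that $t_n>t-\varepsilon$. The set
$D=\xi(\{v^-\ge t\})$ is compact and contains $x_0$. As the points of $Q$ are
peaks of $v^-$,
\begin{equation}\label{e:peak}
q\in Q\text{ and }v^-(q)<t\quad\text{imply}\quad\xi(q)\notin D.
\end{equation}
In particular $\xi(k_n)\notin D$. Partition $C\setminus D$ into sets
$C_1,C_2,\dots$ that are clopen in $C$. Each contains only finitely many
$\xi(k_n)$, because $\xi(k_n)\to x_0$. Choose $\delta_j\in(0,\varepsilon/j)$
different from all the numbers $t-t_n$, and smaller than $t-t_n$ whenever
$\xi(k_n)\in C_j$. The function $\delta$ equal to $0$ on $D$ and to $\delta_j$ on
$C_j$ is continuous. Define $v'=0$ off $W$, and on $W$ put
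\[
v'=\begin{cases}
v^-&\text{where }v^-\ge t,\\
\min\{v^+,\,t-\delta\circ\xi\}&\text{where }v^-\le t.
\end{cases}
\]
Where $v^-=t$ we have $\delta\circ\xi=0$ and $v^+\ge t$, so the formulas agree.
Since $0\le\delta<\varepsilon$, we have $v'=v$ off $B$ and
$|v'-t|\le\varepsilon$ on $B$. Thus $v'$ is continuous and satisfies~(i). On each
fibre of $\xi$ it is a nondecreasing function of $v$, so $v'\in\mathcal F$. The
choice of the $\delta_j$ gives $v'(k_n)=t_n$, and we have
\begin{equation}\label{e:levels}
\{v'>t\}=\{v^->t\},\qquad\{v'=t_n\}\subseteq\{v^+=t_n\}\subseteq B.
\end{equation}

\emph{Step 3: properties (ii) and (iii).}
By~\eqref{e:levels}, the set $\{v'=t_n\}$ contains only one point of $Q$. If
$q\in Q$ and $v'(q)=t$, then $v^-(q)=t$ by~\eqref{e:peak}, so $q=k$. Every
nonempty open subset of $W$ contains infinitely many points of $Q$, and (ii)
follows.

By~\eqref{e:sign} and~\eqref{e:levels}, $v'(q_{2n})>t$, so $k\in\cl\{v'>t\}$.
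Let $s$ lie in both closures in~(iii). Then $v^+(s)\le t\le v^-(s)$
by~\eqref{e:levels}. Hence $v^-(s)=v^+(s)=t$ and $s\in B$. Now~\eqref{e:pinch}
gives $\xi(s)=x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:peaks}]
Let $U_1,U_2,\dots$ be a base of $W$ consisting of nonempty sets. We construct
functions $v_j\in\mathcal F$ and increasing countable compact sets
$T_j\subseteq\R$ such that the fibres of $v_j$ over $T_j\setminus\{0\}$ are
nowhere dense. Start with $v_0=w$ and $T_0=\{0\}$.

At step $j$, the open set $U_j\setminus v_{j-1}^{-1}(T_{j-1})$ is nonempty by
Baire's theorem. Choose a point $a_j\in Q$ in it. Apply Lemma~\ref{l:step} to
$v=v_{j-1}$ and $k=a_j$, and put
\[
v_j=v',\qquad T_j=T_{j-1}\cup\{t,t_1,t_2,\dots\}.
\]
The set $T_j$ is compact because $t_n\to t$. Since $t\notin T_{j-1}$, property~(i)
allows us to take $\varepsilon$ so small that
\[
|v_j-v_{j-1}|\le2^{-j}\min\{1,\dist(v_{j-1},T_{j-1})\}\quad\text{on }K.
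\]
Then, for each $\tau\in T_{j-1}$ and at each point of $K$,
\begin{equation}\label{e:product}
v_j-\tau=(1+\theta)(v_{j-1}-\tau)\quad\text{for some }\theta\text{ with }
|\theta|\le2^{-j}.
\end{equation}
So the fibres over $T_{j-1}$ are unchanged, and by~(ii) the induction continues.

Let $f$ be the uniform limit of the $v_j$. As $\prod_{j\ge1}(1-2^{-j})>0$,
\eqref{e:product} shows that for $\tau\in T_j$ the functions $f-\tau$ and
$v_j-\tau$ have the same sign, and the same zeros, throughout $K$. In particular
$f>0$ on $W$ and $f=0$ off $W$.

Fix $j$, and let $t,t_n,k_n$ be as in step $j$. The point $a_j$ is a limit of
points where $f>t$, and also of the points $k_n\in Z_{t_n}$. By the lower
semicontinuity of $M_f$ and by~(iii),
\[
M_f(a_j)\subseteq\cl\{f>t\}\cap\cl\bigcup_nZ_{t_n}\subseteq\xi^{-1}(\xi(a_j)).
\]
Recall that $C\subseteq[0,1]$, and let $g=f\cdot\xi$ on $W$ and $g=0$ off $W$.
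This continuous function is constant on each $M_f(a_j)$ and on
$Z_0=K\setminus W$. By Lemma~\ref{l:lsc}(ii) it is $f$-admissible.

Finally, choose $p_0,p_1\in W$ with $\xi(p_0)\ne\xi(p_1)$, and let
$0<c<\min\{f(p_0),f(p_1)\}$. Since $K$ is connected and $\xi$ is not constant,
$W\ne K$. The component of $p_i$ in $\{f\ge c\}$ therefore meets $Z_c$, as
otherwise the cut wire theorem would disconnect $K$. The map $\xi$ is constant on
this component. So $g$ takes the two different values $c\,\xi(p_0)$ and
$c\,\xi(p_1)$ on $Z_c$, and $K\notin\DCP$.
\end{proof}

\subsection*{The classification}
Write the points of $\Cone(C)$ as $[x,\tau]$, with vertex $o=[x,0]$, and identify
$\Cone(C)\setminus\{o\}$ with $C\times(0,1]$. A smooth fan has the form
$X=\{[x,\tau]:\tau\le\ell(x)\}$ with $\ell:C\to[0,1]$ upper semicontinuous. From
now on $\xi[x,\tau]=x$ for $\tau>0$.

\begin{corollary}\label{c:lelek}
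The Lelek fan, the smooth fan whose end points are dense, is not in $\DCP$.
\end{corollary}

\begin{proof}
The end points $[x,\ell(x)]$ are peaks of $w[x,\tau]=\tau$. A fibre of $\xi$
contains at most one of them, so it is nowhere dense. Apply
Theorem~\ref{t:peaks}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ti:fans}]
Lemma~\ref{l:supply} gives (iii)$\Rightarrow$(ii). Lemma~\ref{l:arccomp} and
Theorem~\ref{ti:main} give (ii)$\Rightarrow$(i). Suppose that (iii) fails, and
let $u$ be a nonconstant function witnessing this. Replacing $u$ by its distance
to the finite set $u(L(X)\cup\{o\})$, we may assume that $u\ge0$, that
$u\not\equiv0$, and that $u=0$ on $L(X)\cup\{o\}$.

\emph{Step 1: the set $H$ of points $[x,\tau]\ne o$ of $X$ such that $u$ is
constant on $\{x\}\times[\tau,\ell(x)]$ is dense.}
Consider a nonempty set $O=X\cap(A\times(a,b))$, with $A\subseteq C$ clopen and
$0<a<b$. If $a<\ell(x)<b$ for some $x\in A$, then $[x,\ell(x)]\in O\cap H$.
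Otherwise
\[
A_0=A\cap\{\ell>a\}=A\cap\{\ell\ge b\}
\]
is compact and nonempty, and the semicontinuous function $\ell|_{A_0}$ has a point
of continuity $x$. For $a<c<\ell(x)$ there is a relatively open $A_1\subseteq A_0$
containing $x$ on which $\ell>c$. Then $A_1\times(a,c)$ is an open subset of $X$,
hence a box. So $u$ is constant on $\{x\}\times[a,\ell(x)]$, and again $O$ meets
$H$.

\emph{Step 2: a function with a dense set of peaks.}
By Step~1 there is $x_0$ with $m=u[x_0,\ell(x_0)]>0$. Let $a$ be the largest
number with $u[x_0,a]=m/2$. Then $0<a<\ell(x_0)$, and $u\ge m/2$ on
$\{x_0\}\times[a,\ell(x_0)]$. By compactness there is a clopen $A\ni x_0$ such
that $u>0$ on $Y=X\cap(A\times[a,1])$. Put
\[
w[x,\tau]=\max_{a\le\sigma\le\tau}\bigl(u[x,\sigma]-u[x,a]\bigr)\ \text{ on }Y,
\qquad w=0\ \text{ off }Y.
\]
This function is continuous on $Y$ and vanishes where $\tau=a$, so it is
continuous on $X$. It is nonnegative and nondecreasing in $\tau$, and
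$W=\{w>0\}$ contains $[x_0,\ell(x_0)]$. Every point of $H\cap W$ is a peak of
$w$. A nonempty open subset of $W$ contained in one fibre of $\xi$ would lie in
$L(X)$, which is impossible because $u>0$ on $W\subseteq Y$. By
Theorem~\ref{t:peaks}, $X\notin\DCP$.
\end{proof}

\subsection*{A family of test fans}
The following construction starts from the harmonic series, as does a standard
model of complete Erd\H{o}s space (cf.~\cite{Dij05}). Identify $C$ with
$\{0,1\}^{\N}$ and put
\[
\kappa(x)=1-\sum_{n\ge1}\frac{x_{2n}}n\in[-\infty,1],\qquad
C_b=\{\kappa\ge b\}\quad(0<b\le1).
\]
The function $\kappa$ is upper semicontinuous, so $C_b$ is compact. It has no
isolated points, because the odd coordinates are free. The set $\{\kappa=b\}$ is
dense in $C_b$, because every nonnegative number is a subsum of every tail of the
harmonic series. For compact $P\subseteq[0,1]$ let $P'=P\cup\{0,1\}$ and
\[
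X_P=\{o\}\cup\{[x,\tau]:0<\tau\le b\le\kappa(x)\text{ for some }b\in P'\}.
\]
By the upper semicontinuity of $\kappa$, the set $\{(P,k):k\in X_P\}$ is closed.
Hence each $X_P$ is a smooth fan, and the map $P\mapsto X_P$ between hyperspaces
is upper semicontinuous, hence Borel.

\begin{proposition}\label{p:test}
$X_P\in\DCP$ if and only if $P$ is countable.
\end{proposition}

\begin{proof}
For each component $(a,b)$ of $[0,1]\setminus P'$, the set
$X_P\cap(C\times(a,b))=C_b\times(a,b)$ is a box. Let $P$ be countable. A
continuous function that is constant on each segment of these boxes has countable
range on each leg of $X_P$. So it is constant, and Theorem~\ref{ti:fans} applies.

If $P$ is uncountable, it carries a nonatomic probability measure $\mu$. Put
$w[x,\tau]=\mu([0,\tau])$ and $W=\{w>0\}$. Given $[x,\tau]\in W$, let
$b=\min(P'\cap[\tau,1])$. Then $x\in C_b$ and $C_b\times\{\tau\}\subseteq W$.
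This shows that the fibres of $\xi$ are nowhere dense. If $\kappa(x')=b$, then the
leg over $x'$ ends at height $b$, and $\mu([\tau,b])=0$, so $[x',\tau]$ is a peak.
Such points approximate $[x,\tau]$, and Theorem~\ref{t:peaks} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ti:borel}]
By Proposition~\ref{p:test}, the preimage of either set under the Borel map
$P\mapsto X_P$ is the set of countable compact subsets of $[0,1]$. By a theorem of
Hurewicz~\cite[Theorem~27.5]{Ke95}, that set is not analytic.
\end{proof}

When $P$ is a Cantor set, the boxes $C_b\times(a,b)$ have dense union in $X_P$.
So an arc connected continuum need not be in $\DCP$ even if boxes over Cantor
sets fill a dense open set. This answers the second question
of~\cite[Problem~6.1]{Ki26}.

\section{Open problems}\label{s:problems}

Theorems~\ref{ti:main} and~\ref{ti:fans} suggest that $\DCP$ might consist exactly
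of the stably connected continua with no double gate. This is false.

\begin{example}\label{e:notnec}
Let $H$ be the cone over $\{0\}\cup\{1/n:n\ge1\}$. Let $o$ be its vertex, $E$ its
limit leg, and $e$ the other end of $E$. Form $K$ from $C\times H$ by identifying
$(x,e)$ with $(x',e)$ whenever $x,x'$ are the two ends of a gap of $C$. The image
$I$ of $C\times\{e\}$ is an arc, so $K$ is arc connected. The map
$(x,z)\mapsto(x,e)$ induces a retraction $\pi:K\to I$ with nowhere dense fibres.

\emph{$K$ is not stably connected.} Let $\gamma$ be a path on which $\pi$ is not
constant. Since $\pi\circ\gamma$ is locally constant off $\gamma^{-1}(I)$, there
is an interval $[a,b]$ such that $\pi(\gamma(a))\ne\pi(\gamma(b))$ and
$\gamma([a,b])$ misses $C\times\{o\}$. All nearby paths have the same two
properties. They meet $I$ during $[a,b]$, and so they spend all of $[a,b]$ in the
nowhere dense image of $C\times E$. Hence $\gamma$ is not thick. Thus $\pi$ is
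constant on each thick path, and $L^*(K)=\emptyset$.

\emph{$K\in\DCP$.} By Proposition~\ref{p:converse} and Lemma~\ref{l:arccomp} it
suffices to show that $\Omega$ is always empty. Let $k\in\Omega$. For small
$\varepsilon>0$, the function $\min\{\varepsilon,|F-F(k)|\}$ equals $\varepsilon$
off $\Omega$, so by Lemma~\ref{l:along} it is constant on each stable path. Each
leg of $H$ other than $E$ gives a box in $K$, so this function is constant on each
fibre of $\pi$. Hence $F$ is constant on every fibre of $\pi$ that meets $\Omega$.
It follows that $\Omega\supseteq\pi^{-1}(J)$ for some subarc $J$ of $I$, and
$f=f\circ\pi$ there. By~\eqref{e:nd}, $f$ is constant on no subarc of $J$. For
such an arc every level in $\Int f(J)$ is collapsed, by~\cite[Lemma~3.8 and the
proof of Theorem~5.1]{Ki26}. This contradicts $J\subseteq\Omega$.
\end{example}

\begin{problem}
Which continua that are not stably connected belong to $\DCP$? By
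Theorem~\ref{ti:main}, this is all that remains of the characterization problem
of~\cite{Ki13}.
\end{problem}

\begin{problem}
Is every fan in $\DCP$ stably connected? Is every smooth dendroid in $\DCP$ stably
connected? Does every homogeneous continuum in $\DCP$ have dense arc components?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ADS15} L. Ambrosio, S. Di Marino and G. Savar\'e, \emph{On the duality
between $p$-modulus and probability measures}, J. Eur. Math. Soc. 17 (2015),
1817--1853.

\bibitem{Ch67} J. J. Charatonik, \emph{On fans}, Dissertationes Math. 54 (1967).

\bibitem{CCP08} J. J. Charatonik, W. J. Charatonik and J. R. Prajs,
\emph{Confluent mappings and arc Kelley continua}, Rocky Mountain J. Math. 38
(2008), 1091--1115.

\bibitem{Dij05} J. J. Dijkstra, \emph{A criterion for Erd\H{o}s spaces}, Proc.
Edinb. Math. Soc. 48 (2005), 595--601.

\bibitem{Di73} S. Z. Ditor, \emph{Averaging operators in $C(S)$ and lower
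semicontinuous sections of continuous maps}, Trans. Amer. Math. Soc. 175 (1973),
195--208.

\bibitem{Eb69} C. Eberhart, \emph{A note on smooth fans}, Colloq. Math. 20
(1969), 89--90.

\bibitem{Ef65} E. G. Effros, \emph{Transformation groups and $C^*$-algebras},
Ann. of Math. 81 (1965), 38--55.

\bibitem{Ke95} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer,
1995.

\bibitem{Ki10} A. K. Kitover, \emph{Bicommutants of multiplication operators},
Positivity 14 (2010), 753--769.

\bibitem{Ki13} A. K. Kitover, \emph{Double commutants of multiplication operators
on $C(K)$}, arXiv:1305.6286.

\bibitem{Ki26} A. K. Kitover, \emph{Arc connected continua and the double
commutant property}, arXiv:2611.20152.

\bibitem{Na92} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction},
Marcel Dekker, 1992.

\bibitem{N} J. von Neumann, \emph{Zur Algebra der Funktionaloperationen und
Theorie der normalen Operatoren}, Math. Ann. 102 (1930), 370--427.

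\bibitem{PaR} B. de Pagter and W. J. Ricker, \emph{Bicommutants of algebras of
multiplication operators}, Proc. London Math. Soc. 72 (1996), 458--480.

\bibitem{Ri84} B. Ricceri, \emph{On inductively open real functions}, Proc. Amer.
Math. Soc. 90 (1984), 485--487.

\end{thebibliography}

\end{document}
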